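\documentclass[12pt,reqno]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lat}{\mathcal{L}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of existence and uniqueness for the reduced Hartree-Fock equation with a small random background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chenn and Zhang that, at positive temperature, the reduced Hartree-Fock equation has a locally unique stationary solution when the background charge is a small random perturbation of a constant. The proof applies to every positive mean density.
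\end{abstract}

\section{Introduction}

Density functional theory describes the electrons of a solid by a nonlinear one-body equation \cite{KS}. Without the exchange-correlation term, this is the reduced Hartree-Fock (REHF) equation. In an infinite system the main obstacle to solving it is the long range of the Coulomb interaction. At zero temperature, periodic crystals were treated in \cite{CLeBL} and local defects in \cite{CDL}. For disordered crystals the equation was solved in \cite{CLL,La}, with the Yukawa interaction in place of the Coulomb one. At positive temperature the electrons screen the Coulomb interaction by themselves, as Levitt \cite{Lev} proved for small local defects. Chenn and Zhang \cite{CZ} used this effect to handle random backgrounds, which do not decay. The purpose of this paper is to give a simpler proof of their theorem.

Given a background charge $\kappa$ on $\R^3$ and an inverse temperature $0<\beta<\infty$, the REHF equation for the electric potential $\phi$ and the chemical potential $\mu$ is
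\begin{equation}\label{eq:REHF}
 -\frac1{4\pi}\Delta\phi=\kappa-\den f_{\rm FD}\big(\beta(-\Delta-\phi-\mu)\big),
 \qquad f_{\rm FD}(t)=\frac1{1+e^t}.
\end{equation}
Here $(\den A)(x)=A(x,x)$ is the diagonal of the integral kernel of an operator $A$ on $L^2(\R^3)$. The kernels whose diagonals we take will be shown to be continuous.

Fix a lattice $\lat\subset\R^3$, a bounded fundamental domain $Q$, and a measure preserving action $\{\tau_\ell\}_{\ell\in\lat}$ on a probability space $\Om$. We write $u_\om=u(\cdot,\om)$.

\begin{definition}
A measurable function $u:\R^3\times\Om\to\R$ is \emph{stationary} if $u_{\tau_\ell\om}=u_\om(\cdot+\ell)$ for all $\ell\in\lat$ and $\om\in\Om$.
\end{definition}

The standard example is the Anderson background $\sum_\ell q_\ell(\om)\chi(x-\ell)$, with $q_\ell$ i.i.d.\ and $\chi\in C_c^\infty(\R^3)$. We identify functions that agree almost everywhere, and abbreviate by
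\[
 X=L^\infty_\om H^2_x,\qquad Y=L^\infty_\om L^2_x
\]
the Banach spaces of stationary functions, with realizations in $H^2_{\rm loc}(\R^3)$ and $L^2_{\rm loc}(\R^3)$ respectively, defined by the norms
\[
 \|u\|_X=\esssup_\om\|u_\om\|_{H^2(Q)},\qquad
 \|u\|_Y=\esssup_\om\|u_\om\|_{L^2(Q)}.
\]
We write $\|\cdot\|_2$ for the norm of $L^2(\R^3)$, $\hat u$ for the unitary Fourier transform, and $a(D)$ for the Fourier multiplier with symbol $a$. Finally, put $d=1+\diam Q$ and fix a number $\theta\ge d^3/|Q|$. The letters $c,C$ denote positive constants that depend only on $\beta$, $\mu$ and $\theta$.

\subsection{Main results}

Equation \eqref{eq:REHF} involves $(\phi,\mu)$ only through the sum $\phi+\mu$, so two solutions with the same sum are regarded as equal. We perturb around the solution for a constant background.

\begin{theorem}\label{thm:jellium}
For every constant $\kappa_0>0$ there is exactly one $\mu\in\R$ such that $(0,\mu)$ solves \eqref{eq:REHF} with $\kappa=\kappa_0$. It satisfies
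\begin{equation}\label{eq:mu}
 \beta^{-1}\log\big((4\pi\beta)^{3/2}\kappa_0\big)<\mu<(12\pi^2\kappa_0)^{2/3}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\kappa\in Y$ have mean $\kappa_0=|Q|^{-1}\E\int_Q\kappa>0$. Put $\kappa'=\kappa-\kappa_0$ and let $\mu$ be given by Theorem \ref{thm:jellium}. There are $C_1,C_2,r>0$, depending only on $\beta,\mu,\theta$, with the following property. If $\|\kappa'\|_Y\le C_1$, then \eqref{eq:REHF} has a solution $(\phi,\mu)\in X\times\R$ with
\[
 \|\phi\|_X\le C_2\|\kappa'\|_Y\le r,
\]
and every solution $(\tilde\phi,\tilde\mu)\in X\times\R$ with $\|\tilde\phi+\tilde\mu-\mu\|_X\le r$ satisfies $\tilde\phi+\tilde\mu=\phi+\mu$.
\end{theorem}

Theorem \ref{thm:main} contains the main result of Chenn and Zhang \cite[Theorem 3]{CZ}. They assume in addition that $\kappa_0>(4\pi\beta)^{-3/2}$, in order to have $\mu>0$. The sign of $\mu$ plays no role here.

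\begin{remark}
One can take $\theta=21$ for all cubes of side at least $1$, so the constants are uniform over such cells. Some dependence on the cell, which in \cite{CZ} enters through the quantity $m_Q$, is unavoidable. To see this, let $\kappa$ equal $-\kappa_0$ or $3\kappa_0$ on each cell, independently and with equal probability. Then $\|\kappa'\|_Y=2\kappa_0|Q|^{1/2}$ is small for a small cell. But a solution would almost surely satisfy $\Delta\phi\ge4\pi\kappa_0$ on arbitrarily large balls, which no bounded function does.
\end{remark}

Like \cite{CZ}, we linearize at the constant solution and apply the contraction principle. The simplification lies in the two estimates that this requires.

For the linear estimate, \cite{CZ} evaluates the symbol of the linearized operator by following logarithms across their branch cuts, and deduces a lower bound on $L^2(\R^3)$. A five-step cutoff and commutator argument then transfers this bound to $Y$. The transfer loses a term of order $1/\diam Q$, so one must pass to a supercell and afterwards recover stationarity under $\lat$. We instead use that $\|u\|_Y$ is equivalent to $\esssup_\om\|\hat u_\om\|_{H^{-2}}$. By the Leibniz rule, every multiplier with bounded derivatives is therefore bounded on $Y$, and the linearized equation is solved on the original cell by dividing by the symbol. We need only that the symbol is positive, with controlled derivatives, and completing a square shows both. For the nonlinear estimate, \cite{CZ} bounds each order of the perturbation series by iterated convolutions. We keep the exact second order remainder and apply the Cauchy-Schwarz inequality.

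The individual tools are known. Contour integrals combined with a fixed point argument appear in \cite{La,Lev,CZ}, and Lahbabi \cite{La} works in uniformly local spaces. Levitt \cite{Lev} obtains the sign of the linear response from the monotonicity of $f_{\rm FD}$, and uses smoothness in momentum to get weighted estimates for decaying defects. The substitution in Lemma \ref{lem:symbol} is Feynman's parameter trick \cite{Fey}. Lemma \ref{lem:mult} is a stationary version of a multiplier lemma for uniformly local spaces that is familiar in the theory of modulation equations; see Schneider \cite{Sch}. No result of these papers is used without proof.

Section \ref{sec:jellium} proves Theorem \ref{thm:jellium}. Section \ref{sec:fixed} reduces Theorem \ref{thm:main} to the linear and the nonlinear estimate, which are proved in Sections \ref{sec:linear} and \ref{sec:nonlinear}. Appendix \ref{app} records elementary facts about stationary functions.

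\section{Constant background: proof of Theorem \ref{thm:jellium}}\label{sec:jellium}

\begin{proof}[Proof of Theorem \ref{thm:jellium}]
This step is the same as in \cite{CZ}. For $\phi=0$ the equation reads
\[
 \kappa_0=A(\mu):=(2\pi)^{-3}\int_{\R^3}f_{\rm FD}\big(\beta(|q|^2-\mu)\big)\,dq.
\]
The function $A$ is continuous and strictly increasing. Since $f_{\rm FD}(t)<e^{-t}$ for all $t$, and $f_{\rm FD}(t)>\frac12$ for $t<0$,
\[
 \frac{\max(\mu,0)^{3/2}}{12\pi^2}<A(\mu)<\frac{e^{\beta\mu}}{(4\pi\beta)^{3/2}}.
\]
Hence $A$ is a bijection from $\R$ onto $(0,\infty)$, and \eqref{eq:mu} follows.
\end{proof}

\section{Contraction argument: proof of Theorem \ref{thm:main}}\label{sec:fixed}

Put $f(z)=f_{\rm FD}(\beta(z-\mu))$. We first expand $\den f(-\Delta-\phi)$ for a deterministic real potential with $\|\phi\|_\infty\le1/(2\beta)$.

Let $\Gamma$ be the curve of points at distance $1/\beta$ from $[0,\infty)$, oriented clockwise. On and inside $\Gamma$ the number $e^{\beta(z-\mu)}$ has positive real part. Thus $f$ is holomorphic there and $|f(z)|\le e^{\beta(\mu-\operatorname{Re}z)}$. With the finite complex measure $d\nu(z)=(2\pi i)^{-1}f(z)\,dz$, Cauchy's formula becomes
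\begin{equation}\label{eq:cauchy}
 f(\lambda)=\int_\Gamma\frac{d\nu(z)}{\lambda-z},\qquad\lambda>-1/\beta.
\end{equation}
For $z\in\Gamma$ let $R=(-\Delta-z)^{-1}$ and $R_\phi=(-\Delta-\phi-z)^{-1}$. Then $\|R\|=\beta$, and $\|R_\phi\|\le2\beta$ by the Neumann series. The spectral theorem and the identity $R_\phi=R+R(\phi+\phi R_\phi\phi)R$ give
\begin{equation}\label{eq:operator}
 f(-\Delta-\phi)=f(-\Delta)+\int_\Gamma R\,(\phi+\phi R_\phi\phi)\,R\;d\nu(z).
\end{equation}

The operator $R$ is convolution with the even function $g_z(x)=e^{-\sqrt{-z}|x|}/(4\pi|x|)$. Since $(1+|q|^2)/\big||q|^2-z\big|\le1+\beta|1+z|$, Plancherel's theorem gives $\|g_z\|_2\le C(1+|z|)$. Therefore
\begin{equation}\label{eq:K}
 \int_\Gamma\|g_z\|_2^2\,d|\nu|(z)\le C.
\end{equation}
Write $g_{z,x}=g_z(\cdot-x)$, and $\langle u,v\rangle=\int uv$ without complex conjugation. For any bounded operator $B$ on $L^2(\R^3)$, the operator $RBR$ has the kernel $\langle g_{z,x},Bg_{z,y}\rangle$. This kernel is continuous in $(x,y)$ and bounded by $\|B\|\,\|g_z\|_2^2$. By \eqref{eq:K} and dominated convergence, the operator \eqref{eq:operator} has a continuous kernel. Its diagonal is
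\begin{equation}\label{eq:expansion}
 \den f(-\Delta-\phi)=\kappa_0+M\phi+N(\phi),
\end{equation}
where
\begin{align}
 M\phi&=k*\phi,\qquad k=\int_\Gamma g_z^2\,d\nu(z)\in L^1(\R^3),\label{eq:M}\\
 N(\phi)(x)&=\int_\Gamma\langle g_{z,x},\phi R_\phi\phi\,g_{z,x}\rangle\,d\nu(z).\label{eq:N}
\end{align}

By the Sobolev inequality \eqref{eq:sobolev}, there is $r_0=r_0(\beta,\theta)>0$ such that $\|\phi\|_X\le r_0$ implies $\|\phi\|_\infty\le1/(2\beta)$. For such $\phi$ we apply \eqref{eq:expansion} to each realization, and \eqref{eq:REHF} becomes
\begin{equation}\label{eq:reduced}
 L\phi=\kappa'-N(\phi),\qquad L:=-\frac1{4\pi}\Delta+M.
\end{equation}
The next two theorems are proved in Sections \ref{sec:linear} and \ref{sec:nonlinear}. Their constants $C_L,C_N$ depend only on $\beta,\mu,\theta$.

\begin{theorem}\label{thm:linear}
The operator $L:X\to Y$ is bijective, and $\|L^{-1}u\|_X\le C_L\|u\|_Y$.
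\end{theorem}

\begin{theorem}\label{thm:nonlinear}
If $\|\phi\|_X,\|\psi\|_X\le r_0$, then $N(\phi),N(\psi)\in Y$ and
\[
 \|N(\phi)-N(\psi)\|_Y\le C_N\big(\|\phi\|_X+\|\psi\|_X\big)\|\phi-\psi\|_X.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[
 r=\min\{r_0,(4C_LC_N)^{-1}\},\qquad C_2=2C_L,\qquad C_1=r/C_2.
\]
In the closed ball $\|\phi\|_X\le r$, the solutions of \eqref{eq:reduced} are the fixed points of $T\phi=L^{-1}(\kappa'-N(\phi))$. On this ball $T$ is $\frac12$-Lipschitz. Since $N(0)=0$,
\[
 \|T\phi\|_X\le C_L\|\kappa'\|_Y+\tfrac12\|\phi\|_X\le r.
\]
So $T$ has exactly one fixed point $\phi$ in the ball, and the same inequality gives $\|\phi\|_X\le C_2\|\kappa'\|_Y$. If $(\tilde\phi,\tilde\mu)$ is as in the theorem, then $\tilde\phi+\tilde\mu-\mu$ lies in the ball and solves \eqref{eq:reduced}. Hence it equals $\phi$.
\end{proof}

\section{Linear analysis}\label{sec:linear}

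Let $C_b^\infty$ be the class of smooth functions on $\R^3$ that are bounded together with each of their derivatives.

\subsection{The symbol of the linearization}

\begin{lemma}\label{lem:symbol}
The symbol $m(p)=\int k(x)e^{-ip\cdot x}\,dx$ of $M$ is even, strictly positive, and belongs to $C_b^\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:M} and the convolution theorem,
\[
 m(p)=(2\pi)^{-3}\int_{\R^3}\int_\Gamma\frac{d\nu(z)}{(|q|^2-z)(|q-p|^2-z)}\,dq.
\]
The double integral converges absolutely by the Cauchy-Schwarz inequality and \eqref{eq:K}. For distinct $a,b\ge0$, formula \eqref{eq:cauchy} gives
\[
 \int_\Gamma\frac{d\nu(z)}{(a-z)(b-z)}=\frac{f(a)-f(b)}{b-a}=-\int_0^1f'\big((1-s)a+sb\big)\,ds.
\]
Now $(1-s)|q|^2+s|q-p|^2=|q-sp|^2+s(1-s)|p|^2$. As $-f'>0$, we may integrate in $q$ first and shift $q$ by $sp$. This yields
\begin{equation}\label{eq:symbol}
 m(p)=\int_0^1h\big(\sqrt{s(1-s)}\,p\big)\,ds,\qquad
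 h(\xi)=-\int_{\R^3}f'(|q|^2+|\xi|^2)\,\frac{dq}{(2\pi)^3}.
\end{equation}
The function $-f'(|q|^2+|\xi|^2)$ is a positive Schwartz function on $\R^6$. So $h$ is an even, positive Schwartz function on $\R^3$, and the lemma follows from \eqref{eq:symbol}.
\end{proof}

\subsection{Fourier multipliers on stationary functions}

\begin{lemma}\label{lem:mult}
Let $a\in C_b^\infty$ satisfy $a(-p)=\overline{a(p)}$. Then $a(D)$, applied to each realization, maps $Y$ into $Y$, and
\[
 \|a(D)u\|_Y\le C\|a\|_{C^2}\|u\|_Y.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in Q$ and let $w(x)=(1+|x-x_0|^2/d^2)^{-1}$. We claim that
\begin{equation}\label{eq:weighted}
 \|w\,a(D)v\|_2\le C\|a\|_{C^2}\|wv\|_2\qquad\text{whenever }wv\in L^2(\R^3).
\end{equation}
The substitution $x\mapsto x_0+d\,x$ replaces $a$ by $a(\cdot/d)$, whose $C^2$ norm is no larger. So we may take $x_0=0$ and $d=1$ in proving \eqref{eq:weighted}. In that case $\|wv\|_2=\|\hat v\|_{H^{-2}}$. Multiplication by $a$ has norm at most $C\|a\|_{C^2}$ on $H^2(\R^3)$ by the Leibniz rule, and hence on $H^{-2}(\R^3)$ by duality. This proves \eqref{eq:weighted}.

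Now let $u\in Y$. Cover $\R^3$ by the balls of radius $d$ centered at the points of $x_0+d\,\Z^3$, and use \eqref{eq:ball} on each of them. Almost surely,
\[
 \|wu_\om\|_2^2\le C\sum_{j\in\Z^3}(1+|j|^2)^{-2}\,\|u\|_Y^2\le C\|u\|_Y^2.
\]
Since $w\ge\frac12$ on $Q$, the asserted bound follows from \eqref{eq:weighted}. The function $a(D)u$ is real by the symmetry of $a$. It is measurable and stationary by Remark \ref{rem:meas}.
\end{proof}

\subsection{The inverse of $L$: proof of Theorem \ref{thm:linear}}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let $\sigma(p)=|p|^2/(4\pi)+m(p)$. By Lemma \ref{lem:symbol},
\[
 \sigma(p)\ge c(1+|p|^2),\qquad|\partial^\gamma\sigma|\le C_\gamma\,\sigma\quad\text{for every multi-index }\gamma.
\]
The quotient rule then gives $|\partial^\gamma(1/\sigma)|\le C'_\gamma/\sigma$. Hence $(ip)^\alpha/\sigma\in C_b^\infty$ for $|\alpha|\le2$. Applying Lemma \ref{lem:mult} to these symbols, we see that $(1/\sigma)(D)$ maps $Y$ boundedly into $X$.

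For bounded $v$ we have $k*v=m(D)v$, by testing against a Schwartz function and using Fubini's theorem. So $L=\sigma(D)$ on $X$, and $L$ maps $X$ into $Y$ by Lemma \ref{lem:mult} with $a=m$. Finally, $\sigma(D)$ and $(1/\sigma)(D)$ are inverse to each other on tempered distributions.
\end{proof}

\section{Nonlinear estimate}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Fix a realization and put $\delta=\phi-\psi$. Since $R_\phi-R_\psi=R_\phi\,\delta\,R_\psi$,
\[
 \phi R_\phi\phi-\psi R_\psi\psi=\delta R_\phi\,\phi+\psi\,R_\phi\,\delta\,(1+R_\psi\psi).
\]
We insert this in \eqref{eq:N}. The Cauchy-Schwarz inequality, with $\|R_\phi\|\le2\beta$ and $\|R_\psi\psi\|\le1$, gives
\begin{multline}\label{eq:pointwise}
 |N(\phi)(x)-N(\psi)(x)|\\
 \le4\beta\|\delta\|_\infty\int_\Gamma\|g_z\|_2\big(\|\phi g_{z,x}\|_2+\|\psi g_{z,x}\|_2\big)\,d|\nu|(z).
\end{multline}
Every translate of $Q$ lies in a ball of radius $d$. So by \eqref{eq:ball}, almost surely,
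\[
 \int_Q\|\phi g_{z,x}\|_2^2\,dx=\int_{\R^3}|g_z(y)|^2\,\|\phi\|_{L^2(Q+y)}^2\,dy\le C\|g_z\|_2^2\,\|\phi\|_Y^2,
\]
and the same holds for $\psi$. Take the $L^2(Q)$ norm in \eqref{eq:pointwise}. Minkowski's inequality and \eqref{eq:K} yield
\[
 \|N(\phi)-N(\psi)\|_Y\le C\big(\|\phi\|_Y+\|\psi\|_Y\big)\|\delta\|_\infty,
\]
and \eqref{eq:sobolev} turns this into the stated estimate.

The case $\psi=0$ shows that $\|N(\phi)\|_Y$ is finite. The function $N(\phi)$ is real because the other terms of \eqref{eq:expansion} are, and it is measurable and stationary by Remark \ref{rem:meas}.
\end{proof}

\appendix
\section{Stationary functions}\label{app}

\begin{lemma}
If $u\in Y$, then almost surely, for every ball $B\subset\R^3$ of radius $d$,
\begin{equation}\label{eq:ball}
 \|u_\om\|_{L^2(B)}\le6\sqrt\theta\,\|u\|_Y.
\end{equation}
If $u\in X$, then with an absolute constant $C_0$,
\begin{equation}\label{eq:sobolev}
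 \|u\|_{L^\infty(\R^3\times\Om)}\le C_0\sqrt\theta\,\|u\|_X.
\end{equation}
\end{lemma}

\begin{proof}
The lattice is countable and $\tau$ preserves the measure. So almost surely $\|u_\om\|_{L^2(Q+\ell)}=\|u_{\tau_\ell\om}\|_{L^2(Q)}\le\|u\|_Y$ for all $\ell\in\lat$. The cells that meet $B$ lie in the concentric ball of radius $2d$. Their number is therefore at most $\frac{32\pi}3d^3/|Q|\le36\,\theta$, which gives \eqref{eq:ball}. For \eqref{eq:sobolev}, apply \eqref{eq:ball} to the derivatives of $u$ of order at most two, and use the embedding $H^2\subset L^\infty$ on balls of radius $1\le d$.
\end{proof}

\begin{remark}\label{rem:meas}
The maps $a(D)$ and $N$ preserve joint measurability in $(x,\om)$. For $a(D)$ this holds because, by \eqref{eq:weighted}, it is a bounded operator on the separable space $L^2(w^2dx)$. For $N$, insert the Neumann series $R_\phi=\sum_{n\ge0}R(\phi R)^n$ in \eqref{eq:N}; each term is an iterated integral of jointly measurable functions. Both maps commute with translations, so they preserve the stationarity relation almost everywhere. As $\lat$ is countable, the exceptional set lies in an invariant null set. Setting the function equal to zero there makes the relation hold everywhere.
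\end{remark}

\begin{remark}
The density can also be defined through local traces, as in \cite{CLL,CZ}. The two definitions agree for $A=f(-\Delta-\phi)$. Indeed, $A$ is nonnegative and has a continuous kernel, so Mercer's theorem gives $\Tr(\chi A\chi)=\int\chi(x)^2A(x,x)\,dx$ for all real $\chi\in C_c(\R^3)$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CDL}
\'E. Canc\`es, A. Deleurence, and M. Lewin (2008), A new approach to the modeling of local defects in crystals: the reduced Hartree-Fock case. Comm. Math. Phys. {\bf 281}, 129--177.

\bibitem{CLL}
\'E. Canc\`es, S. Lahbabi, and M. Lewin (2013), Mean-field models for disordered crystals. J. Math. Pures Appl. {\bf 100}, 241--274.

\bibitem{CLeBL}
I. Catto, C. Le Bris, and P.-L. Lions (2001), On the thermodynamic limit for Hartree-Fock type models. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 18}, 687--760.

\bibitem{CZ}
I. Chenn and S. Zhang (2021), On the reduced Hartree-Fock equations with a small Anderson type background charge distribution. arXiv:2105.00295.

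\bibitem{Fey}
R. P. Feynman (1949), Space-time approach to quantum electrodynamics. Phys. Rev. {\bf 76}, 769--789.

\bibitem{KS}
W. Kohn and L. J. Sham (1965), Self-consistent equations including exchange and correlation effects. Phys. Rev. {\bf 140}, A1133--A1138.

\bibitem{La}
S. Lahbabi (2014), The reduced Hartree-Fock model for short-range quantum crystals with nonlocal defects. Ann. Henri Poincar\'e {\bf 15}, no. 7; arXiv:1303.1165.

\bibitem{Lev}
A. Levitt (2020), Screening in the finite-temperature reduced Hartree-Fock model. Arch. Ration. Mech. Anal. {\bf 238}, 901--927; arXiv:1810.03342.

\bibitem{Sch}
G. Schneider (1994), Error estimates for the Ginzburg-Landau approximation. Z. Angew. Math. Phys. {\bf 45}, 433--457.

\end{thebibliography}

\end{document}
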